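# Stability of the hierarchical equations of motion and time-uniform error bounds for open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_t$ be the reduced dynamics of a finite quantum system coupled, with arbitrary strength, to a Gaussian bosonic bath whose correlation function $C$ decays exponentially and has a strictly positive Fourier transform. We prove that the hierarchical equations of motion, closed by the usual hard cutoff, are stable at every sufficiently large depth $N$ and converge uniformly on $[0,\infty)$, with truncation error $O(\mu^N/N!)$. The hierarchy may be built on any sufficiently accurate exponential fit $C'$ of $C$, physical or not. Replacing $C$ by $C'$ changes $\Phi_t$ by $O(\|C'-C\|_{L^1})$, again uniformly in time. The proofs rest on a bound for the essential spectral radius of the infinite hierarchy on a weighted space and on an analysis of its peripheral spectrum. The results are applied to the Drude–Lorentz bath at any positive temperature.

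## 1. Introduction

In this paper $H,S_1,\dots,S_m$ are Hermitian $d\times d$ matrices with $\|S_a\|\le1$. The space $\mathfrak M$ of complex $d\times d$ matrices carries the trace norm $|\cdot|$, and the same symbol denotes the induced norm of a linear map on $\mathfrak M$. A *kernel* is an integrable function $C$ from $(0,\infty)$ to the complex $m\times m$ matrices. For $\gamma\ge0$ and $X\in\mathfrak M$ we set

$$\|C\|_\gamma:=\sum_{a,b}\int_0^\infty e^{\gamma u}|C_{ab}(u)|\,du,\qquad \mathcal LX:=-i[H,X],\qquad A_aX:=-i[S_a,X],$$

$$B^C_a(u)X:=-i\sum_b\big(C_{ab}(u)\,S_bX-\overline{C_{ab}(u)}\,XS_b\big).$$

Every kernel defines maps $\Phi^C_t$ on $\mathfrak M$ through the Feynman–Vernon series (2.1). Suppose that a system with Hamiltonian $H$ is coupled through the $S_a$ to a bosonic bath in a stationary centred Gaussian state with correlation function $C$. Then $\Phi^C_t$ is the reduced dynamics from a product state [3, 7].

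We extend $C$ by $C(-u):=C(u)^*$ and put $\widehat C(\omega):=\int_{\mathbb R}e^{i\omega u}C(u)\,du$. The baths considered here satisfy

$$\|C\|_\gamma<\infty\quad\text{for some }\gamma>0,\tag{E}$$

$$\widehat C(\omega)\text{ is positive definite for every }\omega\in\mathbb R.\tag{P}$$

Every bath has $\widehat C\ge0$, so (P) only excludes frequencies without noise. We assume neither that $C$ is small nor that $H,S_1,\dots,S_m$ act irreducibly.

A standard way to compute $\Phi^C_t$ is given by the *hierarchical equations of motion* (HEOM) of Tanimura and Kubo [16, 17]. One first replaces $C$ by a kernel $C'$ whose entries are finite sums of decaying exponentials, and writes

$$B^{C'}_a(u)=\sum_{j\in J,\ a(j)=a}e^{-\nu_ju}B_j,\qquad \operatorname{Re}\nu_j>0.\tag{1.1}$$

Here $J$ is finite, $j\mapsto a(j)$ maps $J$ onto $\{1,\dots,m\}$, and the $B_j$ are linear maps on $\mathfrak M$. The *hierarchy* is the system

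$$\dot\rho_n=\Big(\mathcal L-\sum_jn_j\nu_j\Big)\rho_n+\sum_jA_{a(j)}\rho_{n+e_j}+\sum_jn_jB_j\rho_{n-e_j},\qquad n\in\mathbb N^J.\tag{1.2}$$

Repeated exponents are allowed. Up to a rescaling of the $\rho_n$, this covers both the classical form and the free-pole form used in [11].

A *truncation of depth $N$* is a finite, downward closed set $\Delta\subset\mathbb N^J$ containing every $n$ with $\sum_j n_j\le N$. The two usual choices are $\{\sum_j n_j\le N\}$ and $\{\max_j n_j\le N\}$. One solves (1.2) for $n\in\Delta$, with $\rho_n:=0$ outside $\Delta$. Starting from $\rho_0=X$ and $\rho_n=0$ for $n\ne0$, this gives $\Phi^\Delta_tX:=\rho_0(t)$. The truncation is *stable* if all solutions of this finite system are bounded for $t\ge0$.

We study two questions under (E) and (P).

- **(Q1)** *Is $\Phi^{C'}_t-\Phi^C_t$ small uniformly in $t\ge0$ when $\|C'-C\|_0$ is small, even if $\widehat{C'}$ is not positive?*
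- **(Q2)** *Let the hierarchy be built on $C$, or on a kernel close to $C$.*
  - *(a) Is every sufficiently deep truncation stable, whatever the coupling strength?*
  - *(b) Does $\Phi^\Delta_t$ converge uniformly in time as the depth grows, and at what rate?*

Both have a positive answer, given in Sections 3 and 4. For $C'$ close to $C$ and $N$ large, the truncation is stable and

$$\sup_{t\ge0}\big|\Phi^\Delta_t-\Phi^C_t\big|\le c\,\|C'-C\|_0+c'\,\frac{\mu^N}{N!}.$$

The term removed by a truncation is not small in operator norm. However, it takes values in the deep levels of the hierarchy, which are strongly contracted in a suitable weighted norm. To use this for all times we need a decay estimate, Condition (G) of Section 2. Sections 3 and 4 give explicit bounds in terms of the constants in (G), and Section 5 derives (G) from (E) and (P). Applications are in Section 6. Two facts about the bath are proved in Section 7.

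We now describe earlier work. For (Q1), Mascherpa, Smirne, Huelga and Plenio [13] obtained a bound of the form $\exp(ct\|C'-C\|_0)-1$. It was proved rigorously by Liu and Lu [12] and extended by Huang, Zhu, Park and Lin [7]. It holds for general baths, but is informative only up to times of order $1/\|C'-C\|_0$.

For (Q2), Dunn, Tempelaar and Reichman [1] observed exponentially growing solutions of truncated hierarchies. Krug and Stockburger [11] computed spectra up to depth 500 for a Drude–Lorentz bath. They suggested that, above a critical coupling, increasing the depth does not restore stability. Vadimov [18] proved spectral convergence for truncations closed by a Schur-complement terminator. His stability theorem assumes that the infinite hierarchy is stable and gapped, and he explicitly leaves its stability aside. Müller and Strunz [14] identified the infinite hierarchy with a Lindblad equation when the exponential sum is itself physical. We treat the hard cutoff, allow unphysical fits, and prove the required gap.

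Several of our tools are borrowed. Bounding an essential spectral radius by a contraction plus a compact part, and treating a truncation as a perturbation that is small only in a weak sense, come from the theory of Markov and transfer operators [5, 6, 10]. The expansion in Section 3 is of cluster type. De Roeck and Kupiainen [2] used cluster expansions to prove relaxation at weak coupling, and Jakšić and Pillet [9] treated that regime by spectral methods. The commutant argument in Section 7 is a standard device for thermal Bose fields.

## 2. Notations and preliminary results

An *insertion* is a pair $(s,Y)$, where $s\ge0$ and $Y$ is a linear map on $\mathfrak M$. For a list $I=((s_i,Y_i))_{i\le n}$ with $s_1\le\dots\le s_n\le s_{n+1}:=t$, put

$$\Theta_t[I]:=e^{(t-s_n)\mathcal L}Y_n\cdots e^{(s_2-s_1)\mathcal L}Y_1e^{s_1\mathcal L}.$$

Unions of lists are reordered by time. A *line* $\lambda=(s,u,a)$, with $0<s<u<t$, stands for the two insertions $(s,B_a^C(u-s))$ and $(u,A_a)$, called its lower and upper ends. Integration over $\lambda$ includes summation over $a$. Define

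$$\Phi^C_t[I]:=\sum_{k\ge0}\frac1{k!}\int\Theta_t[I\cup\lambda_1\cup\dots\cup\lambda_k]\,d\lambda_1\cdots d\lambda_k,\qquad \Phi_t^C:=\Phi^C_t[\emptyset].\tag{2.1}$$

We have $|A_a|\le2$ and $\sum_a\int e^{\gamma u}|B^C_a(u)|\,du\le2\|C\|_\gamma$. Hence the series converges absolutely and is continuous in $C$ for $\|\cdot\|_0$.

Let $\Lambda_t(I)$ be the sum of the gaps $s_{i+1}-s_i$ over those $i$ for which $Y_i$ is one of the commutators $A_a$. We say that $C$ satisfies (G) with constants $(K,g)$, where $K\ge1$ and $g\ge0$, if for all $t$ and $I$

$$\big|\Phi^C_t[I]\big|\le K^{n+1}\,e^{-g\Lambda_t(I)}\prod_{i=1}^n|Y_i|.\tag{G}$$

Next we realize the hierarchy as a semigroup. Fix $\gamma>0$ and $r\ge4$. A *representation* of $C$ consists of a finite set $J$, a map $j\mapsto a(j)$, and functions $B_j(u)$ with values in the linear maps on $\mathfrak M$, such that

$$\sum_{a(j)=a}B_j(u)=B^C_a(u),\qquad \sum_j\int_0^\infty e^{\gamma u}|B_j(u)|\,du\le b<\infty.$$

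Let $\Gamma$ be the set of finite subsets of $(0,\infty)\times J$, with the measure $\int F(\xi)\,d\xi:=\sum_{k\ge0}\frac1{k!}\int F(\{x_1,\dots,x_k\})\,dx$. Let $\Gamma_t$ consist of the subsets of $(0,t)\times J$, and let $\xi+t$ denote the translate of $\xi$. Inside a list of insertions, a point $(u,j)$ stands for $(u,A_{a(j)})$.

We denote by $\mathcal X$ the Banach space of functions $\rho:\Gamma\to\mathfrak M$ with

$$\|\rho\|:=\int|\rho(\xi)|\,V(\xi)\,d\xi<\infty,\qquad V(\xi):=\prod_{(u,j)\in\xi}re^{\gamma u}.$$

Maps on $\mathfrak M$ act pointwise on $\mathcal X$. For $X\in\mathfrak M$, the function $\iota X$ equals $X$ at $\emptyset$ and vanishes elsewhere. Set

$$(T^0_t\rho)(\eta):=\int_{\Gamma_t}\Theta_t[\xi]\,\rho\big(\xi\cup(\eta+t)\big)\,d\xi,\qquad (\mathsf B\rho)(\eta):=\sum_{x=(u,j)\in\eta}B_j(u)\,\rho(\eta\setminus x).$$

Under $T^0$ the points move towards $0$ at unit speed, and a point that arrives applies a commutator and disappears. Since $r\ge2$, this is a contraction semigroup. It is strongly continuous because translations are continuous in $L^1$. Moreover $\|\mathsf B\|\le rb$.

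Let $T_t$ be the semigroup obtained by adding $\mathsf B$ to the generator of $T^0$, and put

$$T_t[I]:=T_{t-s_n}Y_n\cdots T_{s_2-s_1}Y_1T_{s_1}.$$

**Lemma 2.1.** *We have*

$$(T_t[I]\rho)(\eta)=\sum_{\eta'\subset\eta}\int_{\Gamma_t}k_t(\eta\setminus\eta',\,I\cup\xi)\;\rho\big(\xi\cup(\eta'+t)\big)\,d\xi,\tag{2.2}$$

*where*

$$k_t(\eta,I):=\int_{[0,t]^\eta}\Phi^C_t\Big[I\cup\big\{(s_x,B_j(u+t-s_x)):x=(u,j)\in\eta\big\}\Big]\,ds.$$

*In particular $T_t[I]\iota X=k_t(\cdot,I)X$, and its value at $\emptyset$ is $\Phi_t^C[I]X$.*

*Proof.* Expand each factor $T_s$ in its absolutely convergent Dyson series with respect to $\mathsf B$. A factor $\mathsf B$ at time $s$ applies $B_j(v)$ and adds the point $(v,j)$.

If $s+v<t$, this point later applies $A_{a(j)}$ at time $s+v$. After summation over $j$ with $a(j)$ fixed, such points give exactly the lines of (2.1). If $s+v>t$, the point belongs to $\eta$ and has position $u=s+v-t$. Likewise, a point of the initial configuration either arrives before time $t$ and belongs to $\xi$, or survives and belongs to $\eta'$. Grouping the points in this way gives (2.2). ∎

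Write $T_t=Q_t+R_t$, where $Q_t$ is the term $\eta'=\emptyset$ in (2.2). Thus

$$Q_t\rho=\int_{\Gamma_t}T_t[\xi]\,\iota\rho(\xi)\,d\xi.\tag{2.3}$$

**Proposition 2.2.** *Assume (G) with $0\le g\le\gamma/2$. Take $r:=4K$, and set $\mu:=8K^2b/\gamma$ and $K_1:=Ke^\mu$.*

*(a) The part of $T_t\iota X$ carried by configurations with $n$ points has norm at most $K\mu^n|X|/n!$.*

*(b) For $\emptyset\ne\xi\in\Gamma_t$, we have $\|T_t[\xi]\iota\|\le K_1e^{-gt}\,2^{-|\xi|}V(\xi)$.*

*(c) We have $\|T_t\|\le K_1$ and $\|R_t\|\le K_1e^{-\gamma t}$. If $\rho$ is carried by configurations with more than $N$ points, $N\ge0$, then*

$$\|T_t\rho\|\le K_1e^{-gt}\max\big(\tfrac12,e^{-\gamma t}\big)^N\|\rho\|.\tag{2.4}$$

*Proof.* Apply (G) to the integrand of $k_t(\eta,\xi)$. Suppose that $\xi\neq\emptyset$, and let $u_*$ be its last time. The gap following $u_*$ ends at $t$ or at some $s_x$. It therefore contributes at most

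$$e^{-g(t-u_*)}\prod_{x\in\eta}e^{g(t-s_x)}.$$

After integration against $V(\eta)\,d\eta$, each point of $\eta$ contributes at most

$$rK\sum_j\int_0^\infty\!\!\int_0^\infty e^{\gamma u+gv}|B_j(u+v)|\,du\,dv\le\frac{rKb}{\gamma-g}\le\mu.$$

With $\xi=\emptyset$ this gives (a). It also gives (b), because $(2K)^{|\xi|}e^{gu_*}\le2^{-|\xi|}V(\xi)$.

For (c), split an initial configuration as $\zeta=\xi\cup(\eta'+t)$ with $\xi\in\Gamma_t$. Since $V$ is multiplicative, the contribution of $\zeta$ to $\|T_t\rho\|$ is at most

$$K_12^{-|\xi|}e^{-\gamma t|\eta'|}\,V(\zeta)|\rho(\zeta)|,$$

with an extra factor $e^{-gt}$ if $\xi\ne\emptyset$. The three bounds follow. ∎

## 3. From $C$ to $C'$: solution to (Q1)

**Theorem 3.1.** *Assume that $C$ satisfies (G) with constants $(K,g)$, $g>0$, and set $\delta:=g/(32K^2)$. Let $C'$ be any kernel.*

*(a) If $\|C'-C\|_0\le\delta$, then*

$$\sup_{t\ge0}\big|\Phi^{C'}_t-\Phi^C_t\big|\le\frac K\delta\,\|C'-C\|_0.$$

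*(b) If $\|C'-C\|_{g'}\le\delta$ for some $g'\in[0,g/2]$, then $C'$ satisfies (G) with constants $(2K,g')$.*

By Theorem 5.1 the hypothesis holds under (E) and (P), so (a) solves (Q1). In (a), $C'$ need not be physical and need not decay at any rate.

*Proof.* Put $E:=C'-C$. Since $B_a^{C'}=B_a^C+B_a^E$, each line in (2.1) splits into two kinds. Resumming those of the first kind gives

$$\Phi^{C'}_t[I]=\sum_{k\ge0}\frac1{k!}\int\Phi^C_t[I']\,d\lambda_1\cdots d\lambda_k,\qquad I':=I\cup\lambda_1\cup\dots\cup\lambda_k,\tag{3.1}$$

where the lines $\lambda_i=(\sigma_i,u_i,a_i)$ now carry $B^E$. Let $u_i^+$ be the time of the insertion following $u_i$ in $I'$, or $t$ if there is none.

Upper ends are commutators, so $\Lambda_t(I')\ge\sum_i(u_i^+-u_i)$. A gap counted in $\Lambda_t(I)$ is cut by the lines into pieces. Each piece begins either with a commutator or with a lower end $\sigma_i$, and in the second case it has length at most $u_i-\sigma_i$. Hence $\Lambda_t(I')\ge\Lambda_t(I)-\sum_i(u_i-\sigma_i)$. As $g\ge g'+g/2$, Condition (G) yields

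$$\big|\Phi^C_t[I']\big|\le K^{n+1}e^{-g'\Lambda_t(I)}\prod_{i=1}^n|Y_i|\;\prod_{i=1}^k2K^2e^{g'(u_i-\sigma_i)}\big|B^E_{a_i}(u_i-\sigma_i)\big|\,e^{-g(u_i^+-u_i)/2}.$$

Attach the line $\lambda_i$ to the time $u_i^+$. This is either one of the $n+1$ fixed times $s_1,\dots,s_n,t$, or one of the two ends of a line with a later upper end. Distinct lines are attached to distinct insertions. The attachments thus form an $(n+1)$-tuple of possibly empty binary trees on $k$ labelled vertices. The number of such tuples is $k!$ times the coefficient of $z^k$ in $\mathrm c(z)^{n+1}$, where $\mathrm c(z)=1+z\,\mathrm c(z)^2$ is the Catalan series.

Fix a tuple, keep only the constraints $\sigma_i<u_i<u_i^+$, and integrate the lines starting from the leaves. Each line contributes at most

$$q:=2K^2\cdot2\|E\|_{g'}\cdot\frac2g=\frac{\|E\|_{g'}}{4\delta}\le\frac14.$$

Summing over $k$ gives the factor $\mathrm c(q)^{n+1}\le2^{n+1}$, which proves (b). For (a), take $I=\emptyset$ and $g'=0$, and omit the term $k=0$. What remains is at most $K(\mathrm c(q)-1)\le4Kq$. ∎

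**Remark 3.2.** Condition (P) cannot be weakened to $\widehat C\ge0$ in (Q1). Take $m=1$, $H=0$, $S_1=\operatorname{diag}(1,-1)$ and $C(u)=2e^{-2u}-e^{-u}$, so that

$$\widehat C(\omega)=\frac{6\omega^2}{(1+\omega^2)(4+\omega^2)}.$$

Then $\Phi_t^C$ multiplies the off-diagonal entries by $\exp\big(-4\int_0^t(t-u)C(u)\,du\big)$, which tends to $e^{-2}$. For $C'=C+\varepsilon e^{-u}$ with any $\varepsilon>0$, the limit is $0$.

## 4. From the infinite hierarchy to its truncations: solution to (Q2)

Let $\mathcal N$ be the largest space of matrices that commute with every $S_a$ and that is invariant under $[H,\cdot]$. These are the observables that never feel the bath.

**Theorem 4.1.** *Consider a hierarchy (1.1)–(1.2) with $\operatorname{Re}\nu_j>\gamma>0$ for all $j$. Assume that $C'$ satisfies (G) with constants $(K,g)$, where $0<g\le\gamma/2$. Let*

$$b\ge\sum_j\frac{|B_j|}{\operatorname{Re}\nu_j-\gamma},\qquad\mu:=\frac{8K^2b}\gamma,\qquad N\ge\max\Big(1,\ \mu e^\mu\Big(1+\frac\gamma g\Big)\Big).$$

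*Then every truncation $\Delta$ of depth $N$ has the following properties.*

*(a) It is stable. The eigenvalues of its generator in $\{\operatorname{Re}z>-g/2\}$ are purely imaginary and semisimple, and they are those of $i[H,\cdot]$ on $\mathcal N$.*

*(b) We have*

$$\sup_{t\ge0}\big|\Phi^\Delta_t-\Phi^{C'}_t\big|\le\frac{2K\gamma e^{2\mu}}g\,\frac{\mu^{N+1}}{N!}.$$

*Proof.* Use the representation $B_j(u):=e^{-\nu_ju}B_j$ of $C'$, with $r:=4K$. Let $n(\xi)\in\mathbb N^J$ count the points of $\xi$ with each label. Embed the finitely supported families $(\rho_n)$ injectively in $\mathcal X$ by

$$\rho(\xi):=\Big(\prod_{(u,j)\in\xi}e^{-\nu_ju}\Big)\rho_{n(\xi)}.$$

On these functions $\mathsf B$ acts as the last term of (1.2), and $T^0_t$ is the Dyson series solving (1.2) without that term. Let $P$ be multiplication by the indicator of $\{n(\xi)\in\Delta\}$, and put $D:=(1-P)\mathsf B$. Let $T^\Delta$ be the semigroup obtained by subtracting $D$ from the generator of $T$. Since $\Delta$ is downward closed, the truncated system is the restriction of $T^\Delta$ to the families supported in $\Delta$. Duhamel's formula reads

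$$T_t-T^\Delta_t=\int_0^tT_{t-s}D\,T^\Delta_s\,ds=\int_0^tT^\Delta_{t-s}D\,T_s\,ds.\tag{4.1}$$

The range of $D$ is carried by configurations with more than $N$ points. By (2.4) and the inequality $2^{1-N}\le1/N$,

$$\int_0^\infty e^{gt/2}\|T_tD\|\,dt\le K_1rb\Big(\frac{2^{1-N}}g+\frac1{\gamma N}\Big)\le\frac{\mu e^\mu}{2N}\Big(1+\frac\gamma g\Big)\le\frac12.$$

Suppose that $\rho(\emptyset)=0$, and let $M_t:=\sup_{s\le t}e^{gs/2}\|T^\Delta_s\rho\|$. The first identity in (4.1), together with (2.4) for $N=0$, gives $M_t\le K_1\|\rho\|+M_t/2$. Hence

$$\|T^\Delta_t\rho\|\le2K_1e^{-gt/2}\|\rho\|\qquad\text{whenever }\rho(\emptyset)=0.\tag{4.2}$$

The operator $D$ vanishes on functions carried by configurations with fewer than $N$ points. Proposition 2.2(a) therefore gives $\|DT_s\iota\|\le rbK_1\mu^N/N!$. Insert this and (4.2) in the second identity of (4.1):

$$\|T_t\iota-T^\Delta_t\iota\|\le\frac{4K_1}g\,rbK_1\frac{\mu^N}{N!}=\frac{2K\gamma e^{2\mu}}g\,\frac{\mu^{N+1}}{N!}.$$

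Evaluation at $\emptyset$ proves (b).

For (a), let $\mathcal G$ be the generator of the finite system. Let $\mathcal O$ be the sum of the generalized eigenspaces of its transpose for the eigenvalues with real part greater than $-g/2$. By (4.2), each $F\in\mathcal O$ vanishes when $\rho_0=0$, so $F(\rho)=\operatorname{tr}(O\rho_0)$ for some matrix $O$. For any functional of this form,

$$F(\mathcal G\rho)=\operatorname{tr}\big(i[H,O]\rho_0\big)+\sum_j\operatorname{tr}\big(i[S_{a(j)},O]\rho_{e_j}\big).$$

If $F\in\mathcal O$, then $F\circ\mathcal G\in\mathcal O$. Hence $O$ commutes with every $S_a$, and $i[H,O]$ again represents an element of $\mathcal O$. Thus $\mathcal O\subset\mathcal N$. Conversely, the transpose of $\mathcal G$ acts on $\mathcal N$ as $i[H,\cdot]$, which is diagonalizable with imaginary spectrum. So $\mathcal O=\mathcal N$, and (a) follows. ∎

**Corollary 4.2.** *Assume (E) and (P). There are $\delta,c>0$, depending only on $H$, the $S_a$ and $C$, with the following property. For every hierarchy with $\|C'-C\|_0<\delta$ there are $N_0,c',\mu$ such that each truncation of depth $N\ge N_0$ is stable and satisfies*

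$$\sup_{t\ge0}\big|\Phi^\Delta_t-\Phi^C_t\big|\le c\,\|C'-C\|_0+c'\,\frac{\mu^N}{N!}.$$

*Proof.* By Theorem 5.1, $C$ satisfies (G) with some $g>0$. Take $\delta$ from Theorem 3.1. Choose $0<\gamma<\min_j\operatorname{Re}\nu_j$ with $\|C'-C\|_\gamma<\infty$. By dominated convergence, $\|C'-C\|_{g'}\le\delta$ for some $g'$ with $0<g'\le\min(g,\gamma)/2$. By Theorem 3.1(b), Theorem 4.1 applies to $C'$. Combine it with Theorem 3.1(a). ∎

This solves (Q2). Exponential sums are dense in $L^1(0,\infty)$. Hence, for each $\varepsilon>0$, a single finite linear system reproduces $\Phi^C_t$ within $\varepsilon$ at all times.

## 5. Essential spectral radius and peripheral spectrum of the infinite hierarchy

**Theorem 5.1.** *Under (E) and (P), the kernel $C$ satisfies (G) for some $K\ge1$ and $g>0$.*

The proof uses two properties of the bath, established in Section 7. Scalar products are antilinear in the first variable.

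**Proposition 5.2.** *Assume (P). There are a separable Hilbert space $\mathfrak F$, a unit vector $\Omega\in\mathfrak F$, and a strongly measurable family of unitaries $U_t$ on $\mathbb C^d\otimes\mathfrak F$ such that the operators $X(t):=U_t^*(X\otimes1)U_t$ satisfy the following.*

*(i) If the insertions of $I$ have the form $Y_iX=L_iXM_i^*$, then*

$$\operatorname{tr}\big(O\,\Phi^C_t[I](xy^*)\big)=\big\langle M_I(y\otimes\Omega),\,O(t)\,L_I(x\otimes\Omega)\big\rangle,$$

*where $L_I:=L_n(s_n)\cdots L_1(s_1)$ and $M_I:=M_n(s_n)\cdots M_1(s_1)$.*

*(ii) Let $Z$ be a weak limit point, as $t\to\infty$, of a product $X_1(t+\sigma_1)\cdots X_l(t+\sigma_l)$ with fixed matrices $X_i$ and times $\sigma_i\geq0$. Let $J_1<\dots<J_{n+1}$ be disjoint bounded intervals in $(0,\infty)$, $n\geq0$, and put $\Sigma_i:=\int_{J_i}S_{a_i}(\tau+s)\,ds$. Then*

$$[Z,\Sigma_{n+1}]\,\Sigma_n\cdots\Sigma_1\longrightarrow0\quad\text{strongly as }\tau\to\infty.$$

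### 5.1 Bound on the essential spectral radius

Any linear map $Y$ on $\mathfrak M$ is a combination of $d^4$ two-sided multiplications by matrix units, with coefficients bounded by $|Y|$. So Proposition 5.2(i) gives (G) with constants $(d^4,0)$.

For the rest of Section 5 we take $\gamma$ from (E), the representation $J=\{1,\dots,m\}$, $B_a=B^C_a$, and $r:=4d^4$. Proposition 2.2 then applies with $g=0$.

**Lemma 5.3.** *The operator $Q_t$ is compact. Hence $T_t$ has essential spectral radius at most $e^{-\gamma t}$.*

*Proof.* Fix the number of points of $\xi$ and their labels in time order. The semigroup $T$ is strongly continuous and $\mathfrak M$ has finite dimension. So $T_t[\xi]\iota$ is a norm-continuous function of the times on a compact simplex.

By (2.3), the restriction of $Q_t$ to configurations with at most $n$ points maps the unit ball into the closed absolutely convex hull of a compact set. It is therefore compact. By Proposition 2.2(b), the rest of $Q_t$ has norm at most $K_12^{-n}$, so $Q_t$ is compact. The last assertion follows from $\|R_{kt}\|\le K_1e^{-\gamma kt}$ as $k\to\infty$. ∎

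We use the following case of [4, Theorem V.3.7]. If a bounded strongly continuous semigroup has distance to the compact operators tending to $0$, then

$$T_t=\sum_{l}e^{i\omega_lt}\Pi_l+O(e^{-gt})\tag{5.1}$$

in norm, for some $g>0$. The sum is finite, the $\omega_l$ are real, and the $\Pi_l$ are spectral projections of finite rank.

Put $\Pi:=\sum_l\Pi_l$, and write $T_{-s}\Pi:=\sum_le^{-i\omega_ls}\Pi_l$. By simultaneous Diophantine approximation there are $t_k\to\infty$ with $T_{t_k}\to\Pi$ in norm.

### 5.2 The peripheral projection annihilates commutators

*Proof of Theorem 5.1.* It suffices to prove that

$$\Pi A_a=0\qquad(a=1,\dots,m).\tag{5.2}$$

Indeed, (5.1) then gives $\|T_sA_a\|\le Ke^{-gs}|A_a|$ and $\|T_s\|\le K$ for some $K$. Condition (G) follows from Lemma 2.1.

Let $\mathcal W$ be the algebra generated by the $T_s$, the left multiplications by the $S_a$, and the right multiplications by all matrices. It contains $A_a$ and $B_a^C(u)$. Define the closed $\mathcal W$-invariant subspace

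$$\mathcal Y:=\{\rho\in\mathcal X:\ \Pi A_aw\rho=0\text{ for all }a\text{ and all }w\in\mathcal W\}.$$

Since $\Pi$ commutes with $T_s$, we have the following rule.

$(\ast)$ If $\rho\in\mathcal Y$, the insertions of $I$ lie in $\mathcal W$, and the last of them is one of the $A_a$, then $\Pi T_t[I]\rho=0$.

**Step 1: $\Pi\iota X\in\mathcal Y$ for every $X$.** Consider the functionals

$$F(\rho)=\operatorname{tr}\big(O\,(T_\sigma[I_0]\rho)(\emptyset)\big),$$

where $I_0$ consists of two-sided multiplications. They separate the points of $\operatorname{Ran}\Pi$. Indeed, if they all vanish at $\rho$, then $Q_t\rho=0$ by (2.2). So $T_t\rho=R_t\rho\to0$ and $\Pi\rho=0$.

Fix such an $F$, and let $X=xy^*$. By Proposition 5.2(i), there is a product $Z_t$ of the type appearing in (ii) such that

$$F\big(T_t[I]\iota X\big)=\big\langle M_I(y\otimes\Omega),\,Z_t\,L_I(x\otimes\Omega)\big\rangle$$

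for every list $I$ of two-sided multiplications in $[0,t]$. Passing to a subsequence, assume that $Z_{t_k}\to Z$ weakly. For $I$ in $[0,s]$ we obtain

$$F\big(T_{-s}\Pi\,T_s[I]\iota X\big)=\big\langle M_I(y\otimes\Omega),\,Z\,L_I(x\otimes\Omega)\big\rangle.$$

Apply this to the translate $I+t_k$, for which $T_{s+t_k}[I+t_k]=T_s[I]T_{t_k}$. Letting $k\to\infty$ gives

$$F\big(T_{-s}\Pi\,T_s[I]\,\Pi\iota X\big)=\lim_k\big\langle M_{I+t_k}(y\otimes\Omega),\,Z\,L_{I+t_k}(x\otimes\Omega)\big\rangle.$$

Now let $I$ consist of left multiplications by the $S_a$ and arbitrary right multiplications, at distinct positive times. Append $(u,A_a)$ at a later time $u<s$. By linearity,

$$F\big(T_{-s}\Pi\,T_s[I\cup(u,A_a)]\,\Pi\iota X\big)=-i\lim_k\big\langle M_{I+t_k}(y\otimes\Omega),\,[Z,S_a(t_k+u)]\,L_{I+t_k}(x\otimes\Omega)\big\rangle.$$

Integrate $u$ and the times of the left multiplications over small disjoint intervals. By dominated convergence and Proposition 5.2(ii), the result is $0$. The left side is continuous in the times, so it vanishes identically, including when times coincide. Since $F$ is arbitrary and $T_t$ is injective on $\operatorname{Ran}\Pi$, we get $\Pi A_aw\Pi\iota X=0$ for all $w\in\mathcal W$.

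**Step 2: $\mathcal Y$ is invariant under $T^0_t$.** The semigroup $T^0$ is the perturbation of $T$ by $-\mathsf B$. By the Dyson series, it is enough to show that $\mathsf B\mathcal Y\subset\mathcal Y$.

Let $\rho\in\mathcal Y$, and let $I$ be as in $(\ast)$. Apply (2.2) to $\mathsf B\rho$, and distinguish whether the added point arrives before time $t$. This gives

$$T_t[I]\mathsf B\rho=\sum_a\int_0^tT_t[I\cup(u,A_a)]\,B_a^C(u)\rho\,du+\rho_t',\qquad\|\rho'_t\|\le rb\,e^{-\gamma t}\,\|T_t[I]\|\,\|\rho\|.$$

In each term of the integral the last insertion is a commutator, and $B_a^C(u)\rho\in\mathcal Y$. By $(\ast)$, $\Pi$ annihilates the integral. Thus $T_s\Pi A_aw\mathsf B\rho\to0$ as $s\to\infty$, for every $w\in\mathcal W$. Taking $s=t_k$ shows that $\mathsf B\rho\in\mathcal Y$.

**Step 3: $\iota\mathfrak M\subset\mathcal Y$.** The set $\mathcal I:=\{X:\iota X\in\mathcal Y\}$ is a right ideal, so $\mathcal I=p\mathfrak M$ for an orthogonal projection $p$. It is invariant under left multiplication by the $S_a$. By Step 2 it is invariant under $e^{t\mathcal L}$, hence under left multiplication by $e^{-itH}$. Therefore $q:=1-p$ commutes with $H$ and with all the $S_a$.

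It follows that $\ell(\rho):=\operatorname{tr}(q\rho(\emptyset))$ is invariant under $T^0$. As $\ell\circ\mathsf B=0$, it is also invariant under $T$ and $\Pi$. So $\rho:=\Pi\iota q$ satisfies $\ell(T^0_t\rho)=\operatorname{tr}q$ for all $t$.

By Steps 1 and 2, $T^0_t\rho\in\mathcal Y$. This family is bounded, and its part carried by nonempty configurations has norm at most $e^{-\gamma t}\|\rho\|$. It thus has a limit point $\iota X$ with $X\in\mathcal I$. Then $\operatorname{tr}q=\operatorname{tr}(qX)=0$, so $p=1$.

**Step 4: proof of (5.2).** For any $\rho\in\mathcal X$, formula (2.3) gives

$$T_tA_a\rho=\int_{\Gamma_t}T_t[\xi]A_a\,\iota\rho(\xi)\,d\xi+O(e^{-\gamma t}).$$

By Step 3 and $(\ast)$, $\Pi$ annihilates the integral. Taking $t=t_k\to\infty$ yields $\Pi A_a\rho=0$. ∎

## 6. Application to the Drude–Lorentz bath and to memory truncation

Let each $S_a$ be coupled to an independent Drude–Lorentz bath with coupling $\lambda>0$, cutoff $\omega_c>0$ and inverse temperature $\beta>0$, where $\beta\omega_c\notin2\pi\mathbb N$. Then $C$ is a scalar multiple of the identity, with

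$$\widehat C(\omega)=\frac{4\lambda\omega_c\,\omega}{(\omega^2+\omega_c^2)(1-e^{-\beta\omega})}>0,\qquad C(u)=\sum_{j\ge0}c_je^{-\nu_ju}.$$

The terms of this Matsubara expansion are (see [16])

$$\nu_0=\omega_c,\quad c_0=\lambda\omega_c\Big(\cot\frac{\beta\omega_c}2-i\Big),\qquad \nu_j=\frac{2\pi j}\beta,\quad c_j=\frac{4\lambda\omega_c\nu_j}{\beta(\nu_j^2-\omega_c^2)}\quad(j\ge1).$$

Let $C_k$ be the sum of the terms $j\le k$. Its usual hierarchy has labels $(a,j)$ and maps $B_{a,j}X=-i(c_jS_aX-\bar c_jXS_a)$.

**Corollary 6.1.** *For all such $\lambda,\omega_c,\beta$ and every system $(H,S_1,\dots,S_m)$, there are $k_0,N_0,c$ with the following property. For all $k\ge k_0$ and $N\ge N_0$, every truncation of depth $N$ of the hierarchy of $C_k$ is stable, and*

$$\sup_{t\ge0}\big|\Phi^\Delta_t-\Phi^C_t\big|\le\frac ck+\frac{c^{N+1}}{N!}.$$

*Proof.* Fix $0<\gamma<\min(\omega_c,2\pi/\beta)$. Since $|c_j|/(\nu_j-\gamma)=O(j^{-2})$, Condition (E) holds and $\|C-C_k\|_\gamma=O(1/k)$. For the same reason, $b$ in Theorem 4.1 can be chosen independent of $k$. By Theorems 5.1 and 3.1(b), the kernels $C_k$ with $k$ large satisfy (G) with common constants and a rate in $(0,\gamma/2]$. Apply Theorems 3.1(a) and 4.1. ∎

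So this bath has no critical coupling beyond which all deep truncations are unstable, provided the kernel is represented accurately enough. The statement concerns exact arithmetic. It makes no claim about the particular one-term fit used in [11].

Iterative path-integral methods [15] cut the memory at a time $\tau$, which replaces $C$ by $C\mathbf 1_{(0,\tau)}$. Under (E) and (P), Theorem 3.1(a) shows that this changes the dynamics by $O(e^{-\gamma\tau})$ for large $\tau$, uniformly in time. The same theorem turns any sufficiently accurate exponential fit in $L^1(0,\infty)$ into a time-uniform approximation of the dynamics. See [8] for the construction of $L^1$ fits.

## 7. Complements on Theorem 5.1

We prove Proposition 5.2. Some care is needed because $C$ may be unbounded at $0$, as it is in Section 6.

### 7.1 Construction of the unitary dynamics

Let $\mathfrak F$ be the symmetric Fock space over $L^2(\mathbb R;\mathbb C^m)$, with vacuum $\Omega$, exponential vectors $e(h)$, and Weyl operators $W(h)=\exp(\mathsf a^*(h)-\mathsf a(h))$. By (P), $R:=(\widehat C/2\pi)^{1/2}$ is continuous and invertible. Hence $\mathcal D:=\{h:Rh\in C_c^\infty\}$ is dense.

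Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set

$$v^\varepsilon_{a,t}(\omega):=\chi(\varepsilon\omega)e^{i\omega t}R(\omega)e_a,\qquad\varphi^\varepsilon_a(t):=\mathsf a(v^\varepsilon_{a,t})+\mathsf a^*(v^\varepsilon_{a,t}).$$

As a function of $t-s$, the contraction $\langle v^\varepsilon_{a,t},v^{\varepsilon'}_{b,s}\rangle$ is $C_{ab}$ convolved with two approximate identities. It converges to $C_{ab}$ in $L^1(\mathbb R)$ as $\varepsilon,\varepsilon'\to0$. For $h\in\mathcal D$ and small $\varepsilon$,

$$\langle h,v^\varepsilon_{a,t}\rangle=p_h(t)_a:=\int e^{i\omega t}\,\overline{(Rh)_a(\omega)}\,d\omega.$$

Let $U^\varepsilon_t$ be the unitary propagator of $H+\sum_aS_a\otimes\varphi^\varepsilon_a(t)$. Its Dyson series converges on exponential vectors. Wick's theorem gives (i) for $U^\varepsilon$ and the regularized kernel, each contraction producing one line. This is the usual derivation of (2.1), as in [7, 12]. Insertions act only on the system and do not affect it.

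For $\psi=x\otimes e(h)$ with $h\in\mathcal D$, Wick's theorem also expands $\langle U^\varepsilon_t\psi,U^{\varepsilon'}_t\psi\rangle$. Each term is the integral of a fixed bounded function against contractions and factors $2\operatorname{Re}p_h$. The series is dominated by an exponential series, uniformly in $\varepsilon,\varepsilon'$. It therefore has a limit as $\varepsilon,\varepsilon'\to0$, so $U^\varepsilon_t\psi$ is Cauchy.

The same argument applies to the adjoints. Thus $U^\varepsilon_t$ and its adjoint converge strongly, the limit $U_t$ is unitary, and (i) passes to the limit.

### 7.2 Asymptotic commutation

For $f\in L^1(\mathbb R;\mathbb C^m)$, let $V_f(t)$ be the Dyson series solving $i\dot V=\sum_af_a(t)S_a(t)V$ with $V(0)=1$. It converges in norm, as $t\to\infty$, to an operator $V_f$ with $\|V_f\|\le e^{\|f\|_1}$. For real $f,f'$, the operator $V_f$ is unitary and $\|V_f-V_{f'}\|\le\|f-f'\|_1$.

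Let $h\in\mathcal D$ and $f:=2\operatorname{Re}p_h$. Conjugation by $W(h)$ adds $f_a(t)$ to $\varphi_a^\varepsilon(t)$. Letting $\varepsilon\to0$ gives $W(h)^*U_tW(h)=U_tV_f(t)$. Hence

$$W(h)^*X(t)W(h)=V_f(t)^*X(t)V_f(t).$$

Apply this to each factor of the product in (ii) and pass to the limit:

$$W(h)^*ZW(h)=V_f^*ZV_f.\tag{7.1}$$

In particular, $Z$ commutes with $W(h)$ for every $h$ in the real subspace $\mathcal D':=\{h\in\mathcal D:\operatorname{Re}p_h=0\}$.

By (P), $h\mapsto p_h$ is an antilinear bijection from $\mathcal D$ onto the functions with Fourier transform in $C_c^\infty$. This class is closed under complex conjugation. So every $h\in\mathcal D$ can be written $h'+ih''$ with $h',h''\in\mathcal D'$. The entire function $z\mapsto e(h'+zh'')$ lies in the closed span of $W(\mathcal D')\Omega$ for real $z$, hence also for $z=i$. Given $\epsilon>0$, we can therefore find a finite linear combination $W'$ of operators in $W(\mathcal D')$ such that $E:=W(h)-W'$ satisfies $\|E\Omega\|\le\epsilon$.

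Put $h_\tau:=e^{i\omega\tau}h$, so that $p_{h_\tau}=p_h(\cdot-\tau)$. This translation preserves $\mathcal D'$ and acts on combinations of Weyl operators. By the Riemann–Lebesgue lemma, tested on exponential vectors, $W(k_\tau)\to\langle\Omega,W(k)\Omega\rangle\,1$ weakly for every $k$. Applying this to $E^*E$ shows that $\|E_\tau\psi\|\to\|E\Omega\|\,\|\psi\|$ for every $\psi$. Since $Z$ commutes with $W'_\tau$,

$$\limsup_{\tau\to\infty}\big\|[Z,W(h_\tau)]\psi\big\|=\limsup_{\tau\to\infty}\big\|[Z,E_\tau]\psi\big\|\le2\epsilon\,\|Z\|\,\|\psi\|.$$

As $\epsilon$ is arbitrary, (7.1) gives

$$[Z,V_{f(\cdot-\tau)}]\to0\quad\text{strongly}.\tag{7.2}$$

This holds for real $f$ with Fourier transform in $C_c^\infty$, and by density for all real $f\in L^1$.

Finally take $f=\sum_i\theta_i\mathbf 1_{J_i}e_{a_i}$. The vector $[Z,V_{f(\cdot-\tau)}]\psi$ is entire in $\theta$ and locally bounded uniformly in $\tau$. By (7.2) it tends to $0$ for real $\theta$. By Vitali's theorem, all its Taylor coefficients tend to $0$. The coefficient of $\theta_1\cdots\theta_l$ is $(-i)^l[Z,\Sigma_l\cdots\Sigma_1]\psi$. Assertion (ii) now follows from

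$$[Z,\Sigma_{n+1}]\Sigma_n\cdots\Sigma_1=[Z,\Sigma_{n+1}\cdots\Sigma_1]-\Sigma_{n+1}[Z,\Sigma_n\cdots\Sigma_1].\qquad∎$$

## 8. Conclusion

Under (E) and (P), the two approximations made in the hierarchical method, fitting the kernel and cutting the hierarchy, are both controlled for all times and at every coupling strength. All constants in Theorems 3.1 and 4.1 are explicit in terms of the pair $(K,g)$ in (G). That pair comes from a compactness argument, so we do not obtain a practical value for the required depth. It would be useful to estimate it for specific baths, and to decide what remains true at zero temperature, where (E) fails.
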